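# A short proof of the Mazumdar–Vétois theorem on higher-order Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazumdar and Vétois proved the analogue of the Aubin–Schoen existence theorem for GJMS operators of every order. The main difficulty is the sign of one constant, which they determined using Juhl's formulae and computer algebra. We give a short proof that needs no formula for the operator on a general metric. Invariant theory leaves two unknown constants in the energy expansion. A conformally flat metric shows that the first is zero. A Ricci-flat metric expresses the second through integrals of positive functions.

## 1. Introduction

Let $k\ge1$ and let $(M,g)$ be a closed Riemannian manifold of dimension $n>2k$. Write $\Delta_g=-\operatorname{div}\nabla$, and let $S$ and $W$ be the scalar and Weyl curvatures. Let $P_g$ be the GJMS operator with leading part $\Delta_g^k$. Put $p=2n/(n-2k)$. For a smooth function $f>0$, consider
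$$
P_gu=f|u|^{p-2}u \tag{1}
$$
and the functional
$$
I_{g,f}(u)=\frac{\int uP_gu\,dv_g}{\left(\int f|u|^p\,dv_g\right)^{2/p}} .
$$

On $\mathbb R^n$ let $r=|x|$ and $\Delta_0=-\sum\partial_i^2$, and set
$$
U=(1+r^2)^{k-n/2},\qquad U_j=\Delta_0^jU,\qquad E=\int_{\mathbb R^n}UU_k\,dx .
$$
Recall that $U_k=\lambda U^{p-1}$ with $\lambda=\prod_{j=-k}^{k-1}(n+2j)>0$. Each $U_j$ tends to zero at infinity and $\Delta_0U_j=U_{j+1}$. The maximum principle and downward induction therefore give
$$
U_j>0\qquad(0\le j\le k). \tag{2}
$$
For $n\ge2k+5$, define the positive constants
$$
J=\sum_{j=0}^{k-1}\int_{\mathbb R^n}r^2U_jU_{k-1-j}\,dx,
\qquad
c(n,k)=\frac{15(n-2k)}{2\big(k+(n-2)(n-4)J/E\big)} . \tag{3}
$$

Suppose $P_g$ is invertible and fix $\xi\in M$. The *mass* $m(\xi)$ is defined in two situations. If $n\le2k+3$, pass to a conformal metric with $\det g_{ij}=1$ in normal coordinates near $\xi$. If $g$ is conformally flat near $\xi$, pass to a conformal metric that is flat there. The Green's function then satisfies
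$$
G(x,\xi)=b\,r^{2k-n}+m(\xi)+o(1),\qquad b=b(n,k)>0, \tag{4}
$$
and the sign of $m(\xi)$ does not depend on the choice [Mi]. Section 5 reproves (4).

**Theorem 1** ([MV, Theorem 1.1]). *Assume that $P_g$ is coercive. Let $\xi$ be a maximum point of $f$, with $\Delta_gf(\xi)=0$ if $n\ge2k+2$. Assume that*
$$
\begin{cases}
|W(\xi)|^2f(\xi)+c(n,k)\,\Delta_g^2f(\xi)>0&\text{if } n\ge2k+5,\\
W(\xi)\ne0&\text{if } n=2k+4,\\
m(\xi)>0&\text{if } 2k+1\le n\le2k+3.
\end{cases}
$$
*Then (1) has a nontrivial solution $u\in C^{2k}(M)$ that minimizes $I_{g,f}$. If the Green's function of $P_g$ is positive, then $u$ can be taken positive, and $u^{4/(n-2k)}g$ has $Q$-curvature $\frac{2}{n-2k}f$.*

The constant (3) is the same as the one in [MV]; see the remark ending Section 4. In [MV] the first hypothesis is written $Y_{2k}>0$ and is identified with coercivity. Stating it as coercivity loses nothing, because the conclusion forces it: a minimizing solution of (1) gives $\inf I_{g,f}>0$.

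### Previous work

The case $k=1$ goes back to Aubin [Au], Schoen [Sc] and Escobar–Schoen [ES]. For $k=2$ see Esposito–Robert [ER], Gursky–Malchiodi [GM] and Hang–Yang [HY]. For $k=3$ see Chen–Hou [CH].

For general $k$, Mazumdar and Vétois use Juhl's formulae to compute $P_g$ modulo operators of order less than $2k-4$. They then evaluate seven families of integrals. Finally they determine the sign of the resulting sum by expanding a polynomial in three variables with Maple.

The compactness theorem of Mazumdar–Premoselli [MP] relies on that expansion. Mazumdar–Ndiaye [MN] remove the mass hypothesis for constant $f$ by a topological method, which does not produce minimizers. Gong–Kim–Wei [GKW1, GKW2] give another approach to quadratic curvature terms of this kind. They compute the Hessian of total $Q$-curvature at positive Einstein metrics by differentiating the ambient metric equations, and show that it is negative on transverse-traceless tensors on the sphere.

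### What is new

The contribution is the proof.

* No lower-order coefficient of $P_g$ is computed. Besides the defining properties of $P_g$, we use only that $P_g=\Delta_g^k$ when $g$ is Ricci-flat.
* The sign of the Weyl term follows from the maximum principle, through (2).
* One symmetry lemma serves all orders and all dimensions, including the cases governed by the mass.

An appendix, which the proof does not use, evaluates $c(n,k)$ as a rational function of $n$ and $k$.

Finding universal constants from examples is a classical method for heat invariants [Gi]. The test function in Section 5 follows ideas used for $k=2$ in [GM] and [HY].

## 2. Standard facts

We use the following results, together with linear elliptic regularity.

**(A) GJMS operators** [GJMS, GZ]. The operator $P_g$ is formally self-adjoint. It is natural: $P_gu$ is a universal linear combination of contractions of covariant derivatives of $u$ and of the curvature $\mathrm{Rm}$. It satisfies
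$$
P_{e^{2w}g}\,u=e^{-(n/2+k)w}P_g\big(e^{(n/2-k)w}u\big).
$$
Hence $I_{e^{2w}g,f}(u)=I_{g,f}(e^{(n/2-k)w}u)$. On an open set where $\mathrm{Ric}=0$, we have $P_g=\Delta_g^k$ ([FG, Proposition 7.9], [Go]).

**(B) Invariant theory** [ABP, Gi]. Give $\nabla^i\mathrm{Rm}(\xi)$ weight $i+2$. In normal coordinates at $\xi$, the Taylor coefficients of the metric are universal polynomials in these tensors. By Weyl's theorem, any $O(n)$-equivariant tensor-valued polynomial in them is a linear combination of contractions of their products with each other and with $\delta_{ij}$. In particular, every scalar invariant of weight 4 is a linear combination of
$$
\Delta_gS,\qquad S^2,\qquad|\mathrm{Ric}|^2,\qquad|\mathrm{Rm}|^2 .
$$

**(C) Normal coordinates** [LP, §5]. Let $\theta=(\det g_{ij})^{1/2}$ in normal coordinates at $\xi$. Call $g$ *normalized* at $\xi$ if $\theta=1+O(r^4)$. This is equivalent to
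$$
\mathrm{Ric}(x,x)=0,\qquad(\nabla_x\mathrm{Ric})(x,x)=0\qquad\text{for all }x\in T_\xi M. \tag{5}
$$
Every metric can be normalized by a conformal factor equal to 1 at $\xi$. If $g$ is Ricci-flat, then
$$
\theta=1+\theta_4+O(r^5),\qquad\theta_4=-\tfrac1{180}R_{aijb}R_{almb}\,x^ix^jx^lx^m. \tag{6}
$$

**(D) The sharp Sobolev inequality** [Li, Sw]. Put $\Lambda=E/\|U\|_p^2$. Then $\int u\Delta_0^ku\,dx\ge\Lambda\|u\|_p^2$ for all $u\in C_c^\infty(\mathbb R^n)$.

**(E) Aubin's criterion** [Ma, Theorem 3]. Suppose $P_g$ is coercive and
$$
\inf I_{g,f}<\Lambda\,(\max f)^{-2/p}. \tag{7}
$$
Then the infimum is attained by a $C^{2k}$ solution of (1). If the Green's function is positive, this solution is positive up to a change of sign.

As in [MV], the task is to prove (7).

## 3. The operator on radial functions

Sections 3 and 4 are local, so the metric need only be defined near $\xi$. Work in normal coordinates on a small ball $B_{3\delta}$. Fix a smooth radial cutoff $0\le\chi\le1$, equal to 1 on $B_\delta$ and to 0 outside $B_{2\delta}$. Put
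$$
\rho=(\mu^2+r^2)^{1/2},\qquad u_\mu=\rho^{2k-n}=\mu^{2k-n}U(x/\mu),\qquad L=\theta^{1/2}P_g\,\theta^{-1/2}.
$$
Give the operator $x^\beta\partial^\alpha$ the *degree* $|\beta|-|\alpha|$. Degrees add under composition. Expand the coefficients of $L$ in Taylor series at $0$, and let $L_j$ be the finite sum of the terms of degree $j-2k$.

By naturality, the coefficients of $L_j$ are universal $O(n)$-equivariant polynomials in the tensors $\nabla^i\mathrm{Rm}(\xi)$. They have weight $j$, because $P_{t^2g}=t^{-2k}P_g$ for constant $t>0$. Thus $L_j=0$ for $j<0$ and for $j=1$. The operator $L_0$ does not depend on $g$, so $L_0=\Delta_0^k$.

**Lemma 2.** *If $g$ is normalized at $\xi$, then, uniformly on $B_{2\delta}$ and for $0<\mu\le1$,*
$$
L(\chi u_\mu)=\chi\Delta_0^ku_\mu+\chi L_4u_\mu+O(\rho^{5-n}),\qquad L_4u_\mu=O(\rho^{4-n}).
$$

*Proof.* We first show that $L_2$ and $L_3$ annihilate every radial function $u$. The partial derivatives of $u$ are sums of products of $x^i$, $\delta_{ij}$ and radial functions. By (B), $L_2u$ and $L_3u$ are therefore combinations, with radial coefficients, of complete contractions of $\mathrm{Rm}(\xi)$ or $\nabla\mathrm{Rm}(\xi)$ with copies of $x$.

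Inserting $x$ into three slots of $\mathrm{Rm}$ gives zero. By the contracted Bianchi identity, the remaining contractions are multiples of
$$
\mathrm{Ric}(x,x),\qquad(\nabla_x\mathrm{Ric})(x,x),\qquad S,\qquad\nabla_xS,
$$
with all tensors evaluated at $\xi$. The first two vanish by (5). Applying $-\Delta_0$ to them gives $2S$ and $4\nabla_xS$, so the last two vanish as well.

By homogeneity, $|\partial^\alpha u_\mu|\le C\rho^{2k-n-|\alpha|}$. This gives the bound on $L_4u_\mu$. The coefficient of $\partial^\alpha$ in $L-\sum_{j\le4}L_j$ is
$$
O\big(r^{\max(5-2k+|\alpha|,\,0)}\big)=O\big(\rho^{5-2k+|\alpha|}\big),
$$
so this remainder contributes $O(\rho^{5-n})$. Terms containing derivatives of $\chi$ are bounded and supported where $\rho\ge\delta$. ∎

For $\mu=0$, the resulting $O(r^{4-n})$ estimate is due to Michel [Mi], who derived it from the ambient construction.

## 4. Dimensions $n\ge2k+4$

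To treat the borderline dimension together with the others, set
$$
\begin{aligned}
\ell(R)&=1,&\sigma&=\frac{k}{(n-2)(n-4)}&&\text{if }n>2k+4,\\
\ell(R)&=\log R,&\sigma&=0&&\text{if }n=2k+4,
\end{aligned}
$$
and write
$$
\varepsilon_\mu=\mu^4\ell(1/\mu),\qquad\langle\Phi\rangle=\lim_{R\to\infty}\frac1{\ell(R)}\int_{B_R}\Phi\,dx .
$$
Each integrand $\Phi$ below is smooth. At infinity it is a homogeneous function of degree $2k+4-2n$ plus $O(r^{2k+2-2n})$, so the limit exists. Put
$$
J=\sum_{j=0}^{k-1}\langle r^2U_jU_{k-1-j}\rangle,\qquad\gamma=\frac1{60n}\Big(\frac JE+\sigma\Big).
$$

If $n>2k+4$, this is the $J$ of (3), and it is positive by (2). If $n=2k+4$, note that $U_j\sim c_jr^{2k-n-2j}$ at infinity, where
$$
c_j=\prod_{i=0}^{j-1}(n-2k+2i)(2k-2-2i)>0\qquad(0\le j\le k-1).
$$
Then $J=|\mathbb S^{n-1}|\sum_jc_jc_{k-1-j}>0$. In both cases $\gamma>0$.

**Proposition 3.** *Let $n\ge2k+4$, let $g$ be normalized at $\xi$, and let $f=f(\xi)+O(r^4)$. Put $\phi_\mu=\mu^{n/2-k}\theta^{-1/2}\chi u_\mu$. As $\mu\to0$,*
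$$
\frac{f(\xi)^{2/p}}{\Lambda}I_{g,f}(\phi_\mu)
=1-\gamma|W(\xi)|^2\varepsilon_\mu-\frac{n-2k}{8n(n-2)(n-4)}\,\frac{\Delta_g^2f(\xi)}{f(\xi)}\,\mu^4+o(\varepsilon_\mu). \tag{8}
$$

*Proof.* Averaging over spheres commutes with $\Delta_0$. Hence homogeneous polynomials $q_2$ and $q_4$ of degrees 2 and 4 have spherical means
$$
-\frac{\Delta_0q_2}{2n}\,r^2\qquad\text{and}\qquad\frac{\Delta_0^2q_4}{8n(n+2)}\,r^4. \tag{9}
$$

**Step 1: the expansion has two unknown constants.** The numerator of $I_{g,f}(\phi_\mu)$ is $\mu^{n-2k}\int\chi u_\mu L(\chi u_\mu)\,dx$. By Lemma 2 and rescaling, it equals
$$
E+\mu^4\int_{B_{\delta/\mu}}UL_4U\,dx+O(\mu^{n-2k})+O\Big(\mu^{n-2k}\int_0^{2\delta}(\mu+r)^{2k+4-n}dr\Big).
$$
The errors are $O(\mu^4)$ if $n=2k+4$, and $O(\mu^5\log(1/\mu))$ otherwise. So the numerator is
$$
E+\langle UL_4U\rangle\,\varepsilon_\mu+o(\varepsilon_\mu).
$$

For the denominator, let $h=f\theta^{1-p/2}\chi^p$, so that $h=f(\xi)+O(r^4)$. A beta integral gives
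$$
\int r^4U^p\,dx=\frac{n(n+2)}{(n-2)(n-4)}\|U\|_p^p ,
$$
and $\int r^5U^p\,dx<\infty$ because $n\ge6$. Taylor's formula and (9) yield
$$
\int f\phi_\mu^p\,dv_g=\int h(\mu x)U^p\,dx=\|U\|_p^p\Big(f(\xi)+\frac{\Delta_0^2h(0)}{8(n-2)(n-4)}\mu^4+O(\mu^5)\Big).
$$
Here $\Delta_0^2h(0)=\Delta_g^2f(\xi)+(1-\frac p2)f(\xi)\Delta_0^2\theta(0)$.

Take the quotient and use $1-2/p=2k/n$. We obtain (8), with $-\gamma|W(\xi)|^2$ replaced by
$$
\kappa(g)=\frac{\langle UL_4U\rangle}{E}+\frac{\sigma}{4n}\Delta_0^2\theta(0). \tag{10}
$$

Formula (10) makes sense for every metric and is a universal curvature polynomial of weight 4. It does not depend on the orthonormal frame, because $U$ is radial. For normalized metrics $\mathrm{Ric}(\xi)=0$, so (B) gives
$$
\kappa(g)=a_1\,\Delta_gS(\xi)+a_2\,|W(\xi)|^2,
$$
where $a_1$ and $a_2$ depend only on $n$ and $k$. It remains to show that $a_1=0$ and $a_2=-\gamma$.

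**Step 2: a conformally flat metric gives $a_1=0$.** Consider $g_\pm=e^{\pm2|y|^4}|dy|^2$ near $\xi=0\in\mathbb R^n$. The curvature is $O(|y|^2)$, so both metrics are normalized. They have $W=0$ and
$$
S=\pm2(n-1)\Delta_0|y|^4+O(|y|^6),\qquad\Delta_{g_\pm}S(0)=\pm16n(n-1)(n+2).
$$
By conformal covariance and (D), $I_{g_\pm,1}(\phi_\mu)\ge\Lambda$ for every $\mu$. Step 1 then gives $\kappa(g_\pm)\ge0$ for both signs. Hence $a_1=0$.

**Step 3: a Ricci-flat metric gives $a_2=-\gamma$.** Let $g$ be Ricci-flat with $W(\xi)\ne0$. An example is the Kasner metric
$$
dt^2+\sum_{i=1}^{n-1}t^{2\nu_i}dy_i^2,\qquad t>0,\qquad\nu=(\tfrac23,\tfrac23,-\tfrac13,0,\dots,0).
$$
Its curvature operator is diagonal on the coordinate planes, with sectional curvatures $\nu_i(1-\nu_i)/t^2$ and $-\nu_i\nu_j/t^2$. Since $\sum\nu_i=\sum\nu_i^2=1$, it is Ricci-flat, and $W=\mathrm{Rm}\ne0$.

In normal coordinates at $\xi$, the product rule gives
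$$
\theta^{1/2}\Delta_g\,\theta^{-1/2}=D+V,\qquad D=-\partial_i\,g^{ij}\partial_j,\qquad V=-\theta^{-1/2}D(\theta^{1/2}).
$$
By (A), $L=(D+V)^k$. By (6), $V=V_2+O(r^3)$ with $V_2=-\frac12\Delta_0\theta_4$. We extract the part of degree $4-2k$ of $(D+V)^k$ and apply it to $U$.

* *Terms with no factor $V$.* The Gauss lemma says $(g^{ij}-\delta^{ij})x^j=0$. So every homogeneous component of $D-\Delta_0$ annihilates radial functions, while $\Delta_0$ preserves them. These terms contribute nothing to $L_4U$.
* *Terms with one factor $V$.* The lowest component of $D^jVD^{k-1-j}$ is $\Delta_0^jV_2\Delta_0^{k-1-j}$, which has degree exactly $4-2k$.
* *Terms with two or more factors $V$.* These have degree at least $8-2k$.

Therefore
$$
L_4U=\sum_{j=0}^{k-1}\Delta_0^j\big(V_2\,U_{k-1-j}\big).
$$
Multiply by $U$ and integrate by parts on $B_R$. The boundary terms are $O(R^{2k+4-n})=o(\ell(R))$. By (9), the spherical mean of $V_2$ is $\frac1{4n}(\Delta_0^2\theta_4)\,r^2$. Hence
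$$
\langle UL_4U\rangle=\sum_{j=0}^{k-1}\langle V_2U_jU_{k-1-j}\rangle=\frac{\Delta_0^2\theta_4}{4n}\,J .
$$

Finally, the first Bianchi identity gives $R_{aijb}R_{ajib}=\frac12|\mathrm{Rm}|^2$. So (6) yields
$$
\Delta_0^2\theta_4=-\frac8{180}\Big(|\mathrm{Ric}|^2+|\mathrm{Rm}|^2+R_{aijb}R_{ajib}\Big)=-\frac{|W(\xi)|^2}{15}.
$$
Substituting in (10), we find
$$
\kappa(g)=-\frac1{60n}\Big(\frac JE+\sigma\Big)|W(\xi)|^2=-\gamma|W(\xi)|^2 .
$$
Thus $a_2=-\gamma$. ∎

**Remark.** When $\theta\equiv1$, the functions $\phi_\mu$ are exactly the test functions of [MV]. For $n\ge 2k+5$, the constant $c(n,k)$ of [MV] is the ratio of the coefficients of $\Delta_g^2f/f$ and $|W|^2$ in their energy expansion. By (8), this ratio is
$$
\frac{n-2k}{8n(n-2)(n-4)\gamma},
$$
which is the constant (3).

## 5. The cases governed by the mass

**Proposition 4.** *Let $M$ be closed, let $P_g$ be coercive, and let $f=f(\xi)+O(r^{n-2k+1})$. Assume that either*

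1. *$n\le2k+3$ and $g$ is normalized at $\xi$, or*
2. *$g$ is flat near $\xi$.*

*Then (4) holds, and there are nonzero $v_\mu\in C^\infty(M)$ such that, as $\mu\to0$,*
$$
I_{g,f}(v_\mu)\le\Lambda f(\xi)^{-2/p}\Big(1-\frac{m(\xi)}{b^2E}\,\mu^{n-2k}+o(\mu^{n-2k})\Big).
$$

*Proof.* In case 2, choose $\delta$ so that $g$ is flat on $B_{3\delta}$. Put $\eta=\theta^{-1/2}\chi$ and
$$
F_\mu=\Delta_0^ku_\mu=\lambda\mu^{-n}U^{p-1}(x/\mu),\qquad b^{-1}=\int_{\mathbb R^n}F_1\,dx .
$$
Then $\eta F_\mu\,dv_g$ converges weakly to $b^{-1}\delta_\xi$. Define
$$
v_\mu=P_g^{-1}(\eta F_\mu),\qquad w_\mu=v_\mu-\eta u_\mu .
$$

*The correction $w_\mu$ converges uniformly.* We have
$$
P_gw_\mu=\theta^{-1/2}\big(\chi\Delta_0^ku_\mu-L(\chi u_\mu)\big),
$$
and the right side converges pointwise away from $\xi$. In case 1, Lemma 2 bounds it by $C(1+r^{4-n})$, where $n-4<2k$. In case 2, it vanishes on $B_\delta$ and is uniformly bounded.

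By dominated convergence, it converges in $L^s$ for some finite $s>n/(2k)$. Since $P_g^{-1}:L^s\to W^{2k,s}\subset C^0$ is bounded, $w_\mu$ converges uniformly to a continuous function $w_0$.

Passing to the limit in $P_gv_\mu=\eta F_\mu$ in the sense of distributions gives
$$
G(\cdot,\xi)=b\,(\eta r^{2k-n}+w_0).
$$
In both cases $(\eta-1)r^{2k-n}\to0$ at $\xi$. This proves (4), with $m(\xi)=b\,w_0(\xi)$.

*The energy.* It follows that
$$
A_\mu:=\int v_\mu P_gv_\mu\,dv_g=\int\chi^2u_\mu F_\mu\,dx+\int w_\mu\eta F_\mu\,dv_g=\mu^{2k-n}E+\frac{m(\xi)}{b^2}+o(1).
$$
Let $p'=p/(p-1)$ and $N_\mu=\|f^{-1/p}\eta F_\mu\|_{L^{p'}(dv_g)}$. Hölder's inequality gives
$$
0<A_\mu=\int v_\mu\,\eta F_\mu\,dv_g\le N_\mu\Big(\int f|v_\mu|^p\,dv_g\Big)^{1/p}.
$$
Hence $I_{g,f}(v_\mu)\le N_\mu^2/A_\mu$.

The function $h=f^{-p'/p}\eta^{p'}\theta$ satisfies $h=h(0)+O(r^{n-2k+1})$, and $\int r^{n-2k+1}U^p\,dx<\infty$. Using $\lambda^2\|U\|_p^{2p-2}=\Lambda E$, we get
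$$
N_\mu^2=\lambda^2\mu^{2k-n}\Big(\int h(\mu x)U^p\,dx\Big)^{2/p'}=\mu^{2k-n}\Lambda E\,f(\xi)^{-2/p}\big(1+O(\mu^{n-2k+1})\big).
$$
Dividing by $A_\mu$ finishes the proof. ∎

## 6. Proof of Theorem 1

Since $\xi$ is a maximum point, $f=f(\xi)+O(r^2)$. If also $\Delta_gf(\xi)=0$, the Hessian is nonpositive and trace-free, hence zero. The cubic Taylor term is then nonpositive and odd, hence zero. So $f=f(\xi)+O(r^4)$ whenever $n\ge2k+2$, and in that case $\Delta_g^2f(\xi)$ depends on the metric only through $g(\xi)$.

By (A), the infimum of $I_{g,f}$ is conformally invariant.

If $n\ge2k+4$, normalize $g$ by a conformal factor equal to 1 at $\xi$. This changes neither $|W(\xi)|$ nor $\Delta_g^2f(\xi)$. The right side of (8) is
$$
\begin{cases}
1-\dfrac{\gamma}{f(\xi)}\Big(|W(\xi)|^2f(\xi)+c(n,k)\Delta_g^2f(\xi)+o(1)\Big)\mu^4&\text{if }n\ge2k+5,\\[2mm]
1-\gamma\big(|W(\xi)|^2+o(1)\big)\mu^4\log(1/\mu)&\text{if }n=2k+4.
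\end{cases}
$$
By hypothesis it is less than 1 for small $\mu$, so (7) holds.

If $n\le2k+3$, pass to the conformal metric that defines $m(\xi)$, which is normalized. The first paragraph gives $f=f(\xi)+O(r^{n-2k+1})$. Since $m(\xi)>0$, Proposition 4 gives (7).

In every case, (E) now provides the minimizing solution and its positivity. The statement about $Q$-curvature follows from (A) and the definition $Q_g=\frac2{n-2k}P_g1$. ∎

The other two theorems of [MV] follow as well. Case 2 of Proposition 4 gives the same conclusion when $g$ is conformally flat near the maximum point $\xi$, $m(\xi)>0$ and $f=f(\xi)+O(r^{n-2k+1})$. This is [MV, Theorem 3.1]. Taking $f\equiv1$ in that result and in Theorem 1 gives [MV, Theorem 1.2] on metrics of constant $Q$-curvature.

## Appendix. A closed formula for $c(n,k)$

Let $n\ge2k+5$, and put $X=(n-2)^2-4k^2$ and $Y=(n-4)^2-4k^2$. We show that
$$
c(n,k)=\frac{45\,(n-2k)\,XY}{2k\,\big[15n^2(n-4)^2-20(2k^2-5)\,n(n-4)+48(k^2-1)(k^2-4)\big]} . \tag{11}
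$$

For $k=1$, beta integrals give $J/E=\frac{4(n-1)}{(n-2)(n-4)(n-6)}$. So $c(n,1)=\frac32(n-6)$, in agreement with (11).

Let $k\ge2$, and put $E_d=\int UU_d\,dx$ for $k-2\le d\le k$. If $i+j=d$, integration by parts and the identity $\Delta_0\,r\partial_r=(r\partial_r+2)\Delta_0$ give
$$
\int U_iU_j\,dx=E_d,\qquad\int U_i\,r\partial_rU_j\,dx=\Big(i-j-\frac n2\Big)E_d .
$$
Direct differentiation for $j=0$, followed by induction, gives
$$
(1+r^2)U_{j+1}=(n-2k+2+4j)\,r\partial_rU_j+(n+2j)(n-2k+2j)\,U_j .
$$
Multiply by $U_{k-2-j}$, integrate, and set $l=j+1$. For $1\le l\le k-1$, and by symmetry for $l=0$, we obtain
$$
\int r^2U_lU_{k-1-l}\,dx=\Big(\frac{(n-3)^2+1}2-k^2-(2l-k+1)^2\Big)E_{k-2}-E_{k-1}.
$$
Summing over $l$ gives
$$
J=k\Big(\frac{(n-3)^2+1}2-\frac{4k^2-1}3\Big)E_{k-2}-kE_{k-1}.
$$

We evaluate $E_d$ by the Fourier–Bessel method used for fractional orders in [KMW]. The Fourier transform of $U$ is a multiple of $|\zeta|^{-k}K_k(|\zeta|)$, where $K_k$ is the modified Bessel function. By Plancherel's theorem and [GR, 6.576.4], $E_d$ equals a constant independent of $d$ times
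$$
\int_0^\infty t^{s-1}K_k(t)^2\,dt=\frac{2^{s-3}\,\Gamma(\frac s2+k)\,\Gamma(\frac s2)^2\,\Gamma(\frac s2-k)}{\Gamma(s)},\qquad s=n-2k+2d .
$$
Consequently
$$
E_{k-1}=\frac{4(n-1)}{(n-2)X}\,E,\qquad E_{k-2}=\frac{4(n-3)}{(n-4)Y}\,E_{k-1}.
$$
Substitution in (3) gives (11). For example, $c(12,3)=7/10$, which is also the value given by the finite sum in [MV].
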